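# Characterizing superfluid and supersolid order in finite-size dipolar Bose-Hubbard systems from density snapshots alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that site-resolved density measurements suffice to detect phase coherence in the hard-core dipolar Bose-Hubbard model. Our order parameter is the loss of a classifier that guesses which of two masked sites holds a particle. For ground states, and for all states of sufficiently low excess energy density, $O(m\ell\varepsilon^{-4}\log(\ell/\varepsilon))$ snapshots determine the one-body density matrix up to distance $\ell$ with mean error $O(\varepsilon)$. Here $m$ counts the unknown couplings in a bounded window. The bound is independent of system size, filling and boundary conditions, and assumes neither a spectral gap nor any decay of correlations. We show that the tolerated excess energy must in general decrease exponentially with $\ell$. Finally, we give an unsupervised test that separates a supersolid from an incompressible solid, with polynomial energy tolerance and a size-independent number of snapshots.

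## I. Introduction

Quantum gas microscopes now resolve individual particles in lattice systems with dipole-dipole interactions, and have imaged dipolar solids [1]. Quantum Monte Carlo calculations for the dipolar Bose-Hubbard (dBH) model predict a supersolid (SS) between the superfluid (SF) and density-wave (DW) phases [2]. The SS and DW phases share a density pattern and differ in their phase coherence, which a microscope does not record directly.

Rosson, Kiffner, Mur-Petit and Jaksch [3] asked which observables identify these phases in finite samples. From density matrix renormalization group calculations on cylinders, they found that a principal component analysis (PCA) of density snapshots separates SF from DW, but not DW from SS. They concluded that local density measurements do not contain enough information to identify the supersolid. A recent review records this failure and proposes basis rotations as a remedy [4].

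A bosonic ground state is positive, so its complete snapshot distribution fixes it in principle [5]. This underlies neural-network tomography [6], but the distribution has exponentially many entries. Off-diagonal quantities have also been inferred from density data by supervised learning [7], complexity measures [8] and hydrodynamics [9], without error guarantees.

Closest to our work are studies of mixed-state order, which use the overlap between a snapshot distribution and its copy with one particle moved. This overlap has been studied experimentally [10], is unaffected by dephasing for sign-free states [11], and has versions restricted to a window [12,13]. For a general state it only bounds the coherence from above. Rigorous local descriptions of positive wavefunctions cover short-range-entangled chains [14], or assume that conditional mutual information decays exponentially [15]. Neither condition is known to apply to a two-dimensional condensate.

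Here we prove that low energy alone makes the upper bound tight, and we bound the number of snapshots needed to reach it. To our knowledge, this is the first size-independent, gap-free, two-sided guarantee for obtaining the one-body density matrix (OBDM) of interacting bosons from density snapshots. It shows that the failure found in Ref. [3] lies in the leading principal components and not in the data.

Section II defines the model. Section III introduces the order parameter and proves that a bounded window suffices to evaluate it. Section IV treats solids with edges and dopants. Section V gives the learning guarantees, and Sec. VI discusses their scope.

## II. Model and methods

We consider hard-core bosons on an $L_x\times L_y$ square lattice with $M=L_xL_y$ sites and $L_x,L_y\ge3$. Each direction may be open or periodic. In units of the hopping $J$,

$$H=-K+W,\qquad K=\sum_eK_e,\qquad W=\sum_iu_in_i+\sum_{i<j}\frac{V_{ij}}{r_{ij}^3}n_in_j,\tag{1}$$

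where $K_e=b_i^\dagger b_j+b_j^\dagger b_i$ on the nearest-neighbour bond $e=\langle i,j\rangle$. We assume only that $|u_i|,|V_{ij}|\le v$ for a known $v\ge1$. This includes the dBH model, $V_{ij}=V/J$, with or without the cutoff of Ref. [3], as well as bounded traps and disorder.

Since $\sum_jr_{ij}^{-3}\le\sum_{k\ge1}8k/k^3<14$, changing one occupation changes $W$ by at most $15v$. Within any set $B$ of sites, the norms of the terms of $W$ add up to at most $8v|B|$, and those of $K$ to at most $2|B|$.

Let $E(N)$ be the ground-state energy with $N$ particles. For any state $\rho$, pure or mixed, we define the excess energy density and the (real) OBDM by

$$\delta=\frac1M\langle H-E(\hat N)\rangle,\qquad C_{ij}=\mathrm{Re}\langle b_i^\dagger b_j\rangle .$$

Ground states at any filling have $\delta=0$, and canonical thermal states have $\delta\le k_BT\ln2$. A snapshot is a configuration $\eta\in\{0,1\}^M$ drawn with probability $p(\eta)=\langle\eta|\rho|\eta\rangle$.

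We divide the lattice into *windows* $B$. For an integer $R$, each direction of length at least $2R$ is cut into intervals with lengths in $[R,2R)$, and shorter directions are left uncut. Thus $|B|\le4R^2$. Let $H_B$ contain the terms of $H$ inside $B$. For a displacement $d$, at most $M(|d_x|+|d_y|)/R$ sites $i$ are separated from $i+d$ by a cut. Hence

$$\Big\|H-\sum_BH_B\Big\|\le\frac{2M}{R}+4vM\sum_{k\ge1}\frac{\min(1,2k/R)}{k^2}\le\kappa M,\qquad\kappa=\frac{14v(1+\ln R)}{R}.$$

A *trial Hamiltonian* $H'_B=-K_B+W'_B$ has the form and bounds of Eq. (1), and sector ground-state energies $E'_B(N_B)$. In Secs. III and IV we take its couplings to be within $\sigma$ of the true ones, so that

$$\Big\|H-\sum_BH'_B\Big\|\le(\kappa+8\sigma)M.\tag{2}$$

Using products of window ground states as variational states gives $\sum_BE'_B(N_B)\ge E(\sum_BN_B)-(\kappa+8\sigma)M$ for all particle numbers $N_B$. Therefore

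$$\sum_B\langle H'_B-E'_B(\hat N_B)\rangle\le\delta'M,\qquad\delta'=\delta+2\kappa+16\sigma.\tag{3}$$

By the Perron-Frobenius theorem, $H'_B$ has a strictly positive ground state in each particle-number sector. We denote these collectively by $\phi(\eta)$.

## III. Order parameters from density snapshots

Solid order poses no difficulty. The structure factor $S(\pi,\pi)$ is the mean of a bounded function of one snapshot, so $O(\varepsilon^{-2})$ snapshots give it to accuracy $\varepsilon$. We therefore concentrate on coherence.

### A. Detecting coherence: the masked-pair loss

Take a snapshot in which exactly one of the sites $i,j$ is occupied. Mask both sites, and guess from the other sites where the particle is.

Let $\eta^{ij}$ be $\eta$ with the two occupations exchanged. A *classifier* is a positive function with $f(\eta^{ij})=1/f(\eta)$, where $f(\eta)^2$ is the odds assigned to the wrong arrangement. Its loss is

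$$\mathcal L_{ij}(f)=\frac12\sum_{\eta:\,\eta_i\ne\eta_j}p(\eta)f(\eta).$$

This is the exponential loss of boosting [16] and of minimum probability flow learning [17].

Put $\Psi(\eta)=\rho^{1/2}|\eta\rangle$, so that $\|\Psi(\eta)\|^2=p(\eta)$. Expanding the square shows that

$$\mathcal L_{ij}(f)-C_{ij}=\sum_{\{\eta,\eta'\}}\frac{\|f(\eta)\Psi(\eta)-\Psi(\eta')\|^2}{2f(\eta)}\ \ge0.\tag{4}$$

The sum runs over unordered pairs with $\eta'=\eta^{ij}\neq\eta$. If $f$ depends only on a window containing $i$ and $j$, we may use the reduced state of that window in Eq. (4).

Every classifier thus bounds $C_{ij}$ from above, in every state. Dephasing destroys $C_{ij}$ without changing $p$, so a converse needs an assumption. We now show that low energy is enough.

### B. Detecting coherence within a bounded window

Fix $0<\varepsilon\le1$, an integer $\ell\ge1$, and a displacement $d$ with $1\le|d_x|+|d_y|\le\ell$. In periodic directions we use the shortest representative of $d$. Let $P_i$ be the path from $i$ to $j=i+d$ that runs first along $x$ and then along $y$. Sums over $i$ include only sites for which $i+d$ is in the lattice.

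Write $[s]_\varepsilon$ for $s$ clipped to the interval $[\varepsilon,1/\varepsilon]$. If $P_i$ lies in one window, we use the classifier

$$f(\eta)=\big[\phi(\eta^{ij})/\phi(\eta)\big]_\varepsilon,\tag{5}$$

evaluated on that window. Otherwise we set $f=1$. Define

$$\zeta=\frac{\varepsilon^2}{320v\ell^2},\qquad\delta_*=\zeta^{4\ell}.$$

**Theorem 1.** *If $\delta'\le\delta_*$, then*

$$0\le\frac1M\sum_i\big[\mathcal L_{i,i+d}(f)-C_{i,i+d}\big]\le4\varepsilon .$$

The state $\phi$ need not resemble $\rho$. Near a first-order transition it may belong to the other phase. Only its amplitude ratios on the observed configurations are used.

The energy controls exchanges across single bonds, and we join these along $P_i$, as in the method of canonical paths [18]. Going along the path and back expresses the exchange of $i$ and $j$ as $w\le2\ell-1$ nearest-neighbour exchanges, on bonds $e_1(i),\dots,e_w(i)$. Let $\eta=\eta^{(0)},\dots,\eta^{(w)}=\eta^{ij}$ be the successive configurations.

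The difficulty is that intermediate configurations might have very small amplitudes. We call $\eta$ *good for $i$* if

$$\phi(\eta^{(k)})\ge\gamma\,\phi(\eta)\quad\text{for all }k,\qquad\gamma=0.4\,\zeta^{2\ell-1}.$$

**Lemma.** *Every configuration $\eta$ of a window $B$ is good for all but at most $\varepsilon^2|B|/2$ of the sites $i$ with $P_i\subset B$.*

*Proof.* All inequalities between vectors or matrices in this proof are entrywise. For matrices with non-negative off-diagonal entries, this order is preserved by exponentiation.

Let $E'$ be the ground-state energy in the sector of $\eta$, and restrict $\phi$ to that sector. Then $A=H'_B-E'$ annihilates $\phi$. Let $T_i$ be the sum of $K_e$ over the bonds of $B$ that touch $P_i$. The operator $A_i=A+T_i$ leaves the occupations on $P_i$ frozen, and $0\le e^{-tA_i}\le e^{-tA}$. Set

$$\tau=2\ell\zeta=\frac{\varepsilon^2}{160v\ell},\qquad q_i=\frac{(e^{-\tau A_i}\phi)(\eta)}{\phi(\eta)}.$$

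We first show that most $q_i$ are large. Since $A_i\phi=T_i\phi$,

$$0\le\phi-e^{-\tau A_i}\phi=\int_0^\tau e^{-tA_i}T_i\phi\,dt\le\int_0^\tau e^{-tA}T_i\phi\,dt .$$

Each bond touches at most $2(\ell+1)\le4\ell$ paths, so

$$\sum_iT_i\phi\le4\ell K_B\phi=4\ell(W'_B-E')\phi\le40v\ell|B|\,\phi .$$

The last step uses $E'\ge\min W'_B-2|B|$. As $e^{-tA}\phi=\phi$, we obtain

$$\sum_i(1-q_i)\le40v\ell\tau|B|=\varepsilon^2|B|/4 .$$

All terms are non-negative, so $q_i<1/2$ for at most $\varepsilon^2|B|/2$ sites.

Now suppose $q_i\ge1/2$. Let $K_P$ be the hopping along $P_i$. Let $A_{\rm out}$ be the operator on $B\setminus P_i$ obtained from $A_i$ by fixing the occupations on $P_i$ to those of $\eta$. These two operators commute, and

$$-A\ge K_P-A_{\rm out}-15v(\ell+1)\mathbb 1 .$$

We exponentiate, apply both sides to $\phi$, and evaluate at $\eta^{(k)}$. On the right we keep only the components of $\phi$ that agree with $\eta$ on $P_i$. This gives

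$$\phi(\eta^{(k)})\ge e^{-15v(\ell+1)\tau}\,\langle\eta^{(k)}|e^{\tau K_P}|\eta\rangle\,q_i\,\phi(\eta).$$

The first factor is at least $e^{-3/16}>0.8$. The configuration $\eta^{(k)}$ is reached by some number $a\le2\ell-1$ of hops along $P_i$. The matrix element is therefore at least $\tau^a/a!\ge\zeta^{2\ell-1}$, and $\eta$ is good for $i$. ∎

*Proof of Theorem 1.* The lower bound is Eq. (4). For the upper bound, work with the reduced state of a window, and put $g(\eta)=\Psi(\eta)/\phi(\eta)$. For a bond $e$, with $\eta^e$ the exchanged configuration, define

$$D_e=\frac12\sum_\eta\phi(\eta)\phi(\eta^e)\|g(\eta)-g(\eta^e)\|^2=\sum_\eta p(\eta)\frac{(K_e\phi)(\eta)}{\phi(\eta)}-\langle K_e\rangle .$$

The eigenvalue equation for $\phi$ gives the usual ground-state representation, $\sum_{e\subset B}D_e=\langle H'_B-E'_B(\hat N_B)\rangle$. By Eq. (3),

$$\sum_B\sum_{e\subset B}D_e\le\delta'M.\tag{6}$$

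Label each pair in Eq. (4) so that $s=\phi(\eta')/\phi(\eta)\le1$, and set

$$z=\Psi(\eta')-s\Psi(\eta)=\phi(\eta')\,[g(\eta')-g(\eta)].$$

Here $f(\eta)=\max(s,\varepsilon)$, so the pair contributes

$$\frac{\|(f-s)\Psi(\eta)-z\|^2}{2f}\le\varepsilon p(\eta)+\frac{\|z\|^2}{\varepsilon}.\tag{7}$$

If neither member of the pair is good for $i$, we use $\|z\|^2\le2[p(\eta)+p(\eta')]$. If one member $\xi$ is good, all amplitudes along its chain are at least $\gamma\phi(\eta')$. The Cauchy-Schwarz inequality then gives

$$\|z\|^2\le\frac{w}{\gamma^2}\sum_{k=1}^w\phi(\xi^{(k)})\phi(\xi^{(k-1)})\,\|g(\xi^{(k)})-g(\xi^{(k-1)})\|^2 .$$

Each map $\xi\mapsto\xi^{(k-1)}$ is a bijection. Summing over pairs,

$$\sum_{\{\eta,\eta'\}}\|z\|^2\le2\Pr(\eta\text{ is not good for }i)+\frac{2w}{\gamma^2}\sum_{k=1}^wD_{e_k(i)} .$$

We now sum over all paths that lie in a window. By the Lemma, the first term totals at most $\varepsilon^2M$. For fixed $k$ the bonds $e_k(i)$ are distinct, so by Eq. (6) the second totals at most

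$$2w^2\gamma^{-2}\delta_*M\le50\ell^2\zeta^2M\le\varepsilon^2M .$$

By Eq. (7), these paths contribute at most $3\varepsilon M$. The other paths number at most $M\ell/R\le M\ell\kappa\le\varepsilon M$, and each contributes at most 1. ∎

The proof uses only that the exchange is an involution made of fewer than $2\ell$ nearest-neighbour exchanges, within a connected set of at most $\ell+1$ sites. Any two patterns with equal particle number on a rectangle $Q$ are swapped by such an involution, with $\ell=|Q|^2$. Restricting the sums to those two patterns extends Theorem 1 to the real part of every number-conserving element of the reduced density matrix, averaged over translates of $Q$.

### C. Limits on the energy tolerance

At fixed accuracy, the tolerance is $\delta_*=e^{-O(\ell\ln\ell)}$. For the class (1), this is optimal up to the logarithm in the exponent.

**Proposition.** *Let $\ell$ be a multiple of 4, and consider a cylinder open along $x$, with $L_x\ge2\ell$ a multiple of $\ell$. There is a Hamiltonian (1) with $v=6$, and two states with identical snapshot distributions and $\delta\le2^{-\ell/2}$, for which the values of $M^{-1}\sum_iC_{i,i+(\ell,0)}$ differ by at least $1/8$.*

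*Proof.* Assign amplitudes $\alpha_i$ to the columns with period $\ell$. The first $\ell/2$ columns form a well, with $\alpha=1$. The others form a barrier, with $\alpha=2^{-1},\dots,2^{-\ell/4},2^{-\ell/4},\dots,2^{-1}$. Take

$$H=\sum_{e=\langle i,j\rangle}\Big[\frac{\alpha_j}{\alpha_i}n_i(1-n_j)+\frac{\alpha_i}{\alpha_j}n_j(1-n_i)-K_e\Big].$$

Each term is positive semidefinite and annihilates $\bigotimes_i(|0\rangle+\alpha_i|1\rangle)$. Hence $E(N)=0$ for all $N$, and this product state has $\delta=0$.

For the second state, let the sign of $\alpha$ switch at the middle of every barrier. This leaves $p$ unchanged. It excites only $M/\ell$ bonds, each by at most $4\cdot2^{-\ell/2}$. Every $C_{i,i+(\ell,0)}$ changes from positive to negative. On the well sites, at least $M/4$ of which enter the sum, it changes from $1/4$ to $-1/4$. ∎

## IV. Distinguishing a supersolid from a doped solid

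Deciding whether a solid carries a condensate is easier than reconstructing its OBDM. Let $n_0=M^{-2}\sum_{i,j}C_{ij}$ be the zero-momentum population per site. Choose a classifier for each ordered pair of sites. By Eq. (4), in every state,

$$\bar{\mathcal L}:=\frac1{M^2}\sum_{i\ne j}\mathcal L_{ij}\ \ge\ n_0-\frac1M .\tag{8}$$

A condensate therefore keeps the mean loss away from zero. We show that in an incompressible solid, local classifiers make it small.

Absorb the chemical potential into the $u_i$, with $v$ chosen large enough to cover it. We call the $N$-particle system *$(\Delta,\lambda)$-incompressible*, with $0<\Delta\le v$, if

$$E(N')\ge E(N)+\Delta|N'-N|-\lambda M\quad\text{for all }N'.\tag{9}$$

For $\lambda=0$, this describes a Mott lobe of width at least $2\Delta$. The slack $\lambda$ accommodates edges and dopants:

- Opening a torus into a cylinder changes $H$ in norm by $O(vL_y\ln L_x)$, by the counting in Sec. II.
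- Doping with $k$ particles or holes raises $\lambda$ by at most $20vk/M$. Indeed, in the ground state $\sum_i\langle b_i[H,b_i^\dagger]\rangle\le\langle K\rangle+15v(M-N)\le19v(M-N)$, while $\sum_i\langle b_ib_i^\dagger\rangle=M-N$. With the same argument for holes, $|E(N+1)-E(N)|\le19v$.

For $0<\varepsilon\le1$, set

$$\theta=\frac{\varepsilon\Delta}{24v},\qquad h=\frac\Delta2\sin\theta,\qquad\delta_s=v\theta^2 .$$

Let $X_B=\sum_{i\in B}(b_i+b_i^\dagger)$, and let $\chi>0$ be the ground state of $H'_B-hX_B$, with energy $E^h_B$. The field $h$ enters only the data analysis and is not applied to the gas.

Write $\eta^i$ for $\eta$ with the occupation of site $i$ reversed. For $i\in B$ and $j\notin B$, we use the classifier

$$f(\eta)=\big[\chi(\eta^i)/\chi(\eta)\big]_\varepsilon .\tag{10}$$

For $i,j$ in the same window we set $f=1$.

**Theorem 2.** *Let $\rho$ be an $N$-particle state of a $(\Delta,\lambda)$-incompressible system. If $\delta'+\lambda\le\delta_s$, then the classifiers (10) have $\bar{\mathcal L}\le3\varepsilon/2+2R^2/M$.*

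*Proof.* By Eq. (9), $G=H-E(N)+\lambda M$ satisfies the operator inequalities $G\ge\pm\Delta(\hat N-N)$. Let $X=\sum_BX_B$ and $U=\exp[\frac\theta2\sum_i(b_i^\dagger-b_i)]$. Then $U^\dagger\hat NU-U\hat NU^\dagger=X\sin\theta$, so

$$2hX\le U^\dagger GU+UGU^\dagger\le2G+40v\theta^2M .$$

For the last step, a rotated term of norm $t$ on at most two sites has second $\theta$-derivative of norm at most $4t$. The norms of the terms of $H$ add up to at most $10vM$.

Thus $H-hX\ge E(N)-(\lambda+20v\theta^2)M$. Using Eq. (2) twice,

$$\sum_B\big(\langle H'_B\rangle-E^h_B\big)\le(\delta'+\lambda+20v\theta^2)M\le21v\theta^2M .$$

The eigenvalue equation for $\chi$ reads

$$h\sum_{i\in B}\frac{\chi(\eta^i)}{\chi(\eta)}=W'_B(\eta)-E^h_B-\frac{(K_B\chi)(\eta)}{\chi(\eta)} .$$

By Eq. (4), applied to each bond, the mean of the last ratio is at least $\langle K_B\rangle$. The mean of the right-hand side is therefore at most $\langle H'_B\rangle-E^h_B$. It follows that

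$$\frac1{2M}\sum_i\sum_\eta p(\eta)\frac{\chi(\eta^i)}{\chi(\eta)}\le\frac{21v\theta^2}{\Delta\sin\theta}\le\varepsilon .$$

This bounds the contribution to $\bar{\mathcal L}$ of pairs in different windows before clipping. Clipping adds at most $\varepsilon/2$. At most $4R^2M$ ordered pairs share a window, and each has loss at most $1/2$. ∎

Equation (8) and Theorem 2 imply that, inside a Mott lobe, a cylinder with $o(M)$ dopants has $n_0\to0$ in its ground state as $L_x\to\infty$. Edge coherence of the kind reported in Ref. [3] cannot become an extensive condensate there. That a charge gap excludes condensation is known [19]. Theorem 2 adds that density data can certify this absence.

## V. Detecting phases with unsupervised learning

We now let the snapshots select the classifier. Suppose that, within each window, every coupling is either known or equal to one of $m\ge1$ unknown numbers in $[-v,v]$. For the model of Ref. [3] with unknown $V/J$, we have $m=1$, or $m=2$ when the chemical potential of Sec. IV is included. With no prior knowledge, $m\le\min(M^2,16R^4)$.

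We restrict the unknown numbers to multiples of $\sigma$. This gives $F\le(3v/\sigma)^m$ trial Hamiltonians per window, one of which is within $\sigma$ of the truth. The two procedures below need no labelled data.

*Reconstruction.* Take $\sigma=\delta_*/48$, and $R$ such that $\kappa\le\delta_*/6$. For each window and displacement, choose the trial Hamiltonian whose classifiers (5) have the smallest total loss on $N_s$ snapshots. Let $\hat C_{ij}$ be the empirical loss of the chosen classifier on $N_s$ further snapshots.

*Condensate test.* Given $0<c\le1$ and $\Delta$, take $\varepsilon=c/40$, $\sigma=\delta_s/48$, and the smallest $R$ with $\kappa\le\delta_s/6$. Let $\Lambda$ be the empirical value of $\bar{\mathcal L}$ on $N_s$ snapshots, minimised window by window over the classifiers (10). Report a condensate if $\Lambda>c/2$.

**Theorem 3.** *Let the snapshots be independent.*

*(a) Suppose that $\delta\le\delta_*/3$ and*

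$$N_s\ge5m\ell\,\varepsilon^{-4}\ln\frac{320v\ell^2}{\varepsilon^2}.$$

*Then, for every displacement with $1\le|d_x|+|d_y|\le\ell$,*

$$\mathbb E\,\frac1M\sum_i\big|\hat C_{i,i+d}-C_{i,i+d}\big|\le5\varepsilon .$$

*(b) Suppose that $M\ge4R^2/\varepsilon$ and $N_s\ge m\varepsilon^{-4}\ln(288v/\delta_s)$. For any state with $n_0\ge c$, the test reports a condensate with probability at least $9/10$. For any $N$-particle state of a $(\Delta,\lambda)$-incompressible system with $\delta+\lambda\le\delta_s/3$, it reports none with probability at least $9/10$.*

*Proof.* Consider $F$ empirical means, each of $N_s$ independent variables in $[0,b]$. Their largest absolute deviation from the true means has expectation at most $b\sqrt{\ln(2F)/(2N_s)}$ [20, Ch. 2].

We apply this to the loss of a window, divided by $|B|$ in (a) and by $M|B|$ in (b). Clipping gives $b=1/(2\varepsilon)$. In (a),

$$\ln(2F)\le m\ln(288v/\delta_*)\le5m\ell\ln(1/\zeta),$$

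and in (b), $\ln(2F)\le m\ln(288v/\delta_s)$. In both cases $N_s\ge\varepsilon^{-4}\ln(2F)$, so the expected largest deviation is below $3\varepsilon/8$.

(a) The trial Hamiltonians closest to the truth have $\delta'\le\delta_*$, so Theorem 1 applies to them. The selected classifiers exceed their true loss by at most twice the largest deviation, which is $3\varepsilon/4$ per site in expectation. By Eq. (4), each difference $\mathcal L_{ij}-C_{ij}$ is non-negative, so errors on different pairs cannot cancel. The expected mean of $|\mathcal L_{ij}-C_{ij}|$ is therefore at most $4\varepsilon+3\varepsilon/4$. The second batch of snapshots adds an expected error of at most $b/(2\sqrt{N_s})\le\varepsilon/4$ per pair.

(b) In the incompressible case, Theorem 2 gives $\mathbb E\Lambda\le2\varepsilon$. Markov's inequality then gives $\Pr(\Lambda>c/2)\le4\varepsilon/c=1/10$.

If instead $n_0\ge c$, Eq. (8) gives $\Lambda\ge c-1/M-Z$. Here $Z$ is the average of the windows' largest deviations, with weights $|B|/M$. Since $1/M\le c/4$ and $\mathbb EZ\le3\varepsilon/8$,

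$$\Pr(\Lambda\le c/2)\le\Pr(Z\ge c/4)<1/10 .\qquad∎$$

Ground states have $\delta=0$, so in (a) we may take $\ell=L_x+L_y$. There are fewer than $4M$ displacements, and the entire OBDM is obtained with mean entrywise error $O(\varepsilon)$. This gives the momentum distribution per site to accuracy $O(\varepsilon)$. After capping the off-diagonal estimates at $1/2$ and symmetrising, the error in Frobenius norm is $O(M\sqrt\varepsilon)$. By Weyl's inequality, all natural occupations per site follow to accuracy $O(\sqrt\varepsilon)$.

For the cylinders of Ref. [3], this takes $O((L_x+L_y)\varepsilon^{-4})$ snapshots up to logarithms. The bound holds at every filling and every $V/J$, including at the transitions, and $V/J$ enters only through the logarithm.

In (b), $R=O(v^2/(c\Delta)^2)$ up to a logarithm. The number of snapshots is therefore polynomial in $v/(c\Delta)$ and independent of $M$, even if every coupling is unknown.

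## VI. Discussion and summary

We have shown that the masked-pair loss is a coherence order parameter that can be learned from density snapshots. Together with the structure factor, it distinguishes the three phases, as summarised in Table I.

| Phase | $S(\pi,\pi)$ | Minimised loss $\Lambda$ |
|---|---|---|
| DW (incompressible) | $\ne0$ | $\le c/2$ |
| SS ($n_0\ge c$) | $\ne0$ | $>c/2$ |
| SF ($n_0\ge c$) | $\to0$ | $>c/2$ |

*Table I. Signatures of the phases under the conditions of Theorem 3(b). Both columns are computed from the same snapshots.*

The results have three main limitations. First, the constants are worst-case values and are far too conservative to plan an experiment. Only the upper bounds (4) and (8) hold without conditions, and these can be used with any classifier, including a neural network. Second, our classifiers require diagonalising trial Hamiltonians on a window, which is exponentially costly in $R^2$. The guarantees concern the number of measurements and not the computing time. Third, the theorems detect a supersolid when one is present, but do not prove that the dBH model has one.

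It remains open whether the tolerance in Theorem 1 becomes polynomial in $\ell$ for the homogeneous, purely repulsive model, since the example of Sec. III C uses barriers and attractive couplings.
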